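\documentclass[twoside,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Separation of points and of $k$-tuples by convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Search theory, separation, convex sets, Erd\H os--Szekeres theorem}
\subjclass[2020]{90B40, 52A37, 52C10}

\begin{document}

\begin{abstract}
Let $c_k^d(n)$ be the number of convex sets needed, in the worst case, to tell
apart all $k$-element subsets of $n$ points in general position in $\R^d$. Here
a set tells two subsets apart if it contains exactly one of them. For
$2\le k\le d+1$, L\'angi, Nasz\'odi, Pach, Tardos and T\'oth placed the exponent
of this function between $\lfloor(k+1)/2\rfloor$ and $k-1$, and posed the
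problem of narrowing the gap. We determine the exponent in every case:
$c_k^d(n)=n^{k-1-o(1)}$, whatever the dimension. Moreover,
$c_{d+1}^d(n)=\Theta(n^d)$. We also solve the problem of Gerbner and T\'oth on
separating single points in the plane, by proving that
$c_1^2(n)=(1+o(1))n/\log n$. In higher dimensions, we reduce the separation of
single points to the Erd\H os--Szekeres problem.
\end{abstract}

\maketitle

\section{Introduction}

A set \emph{separates} two points if exactly one of them belongs to it. A family
of sets \emph{separates} a point set $X$ if every two points of $X$ are
separated by one of its members. Throughout the paper, $\log$ is the binary
logarithm, and asymptotic notation refers to $n\to\infty$ with $k$ and $d$ fixed.

Imagine that $k$ of $n$ known sites are faulty. We may name a region and learn
whether all faulty sites lie in it, but every region has to be named before any
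answer is given. If arbitrary regions are allowed, $O(\log n)$ random ones
identify the faulty sites. This is non-adaptive group testing, a basic problem
of search theory \cite{AW87}. Geometric restrictions on the tests make the task
far more expensive; see \cite{BK20} for axis-parallel boxes. We study convex
regions, in the setting introduced by L\'angi, Nasz\'odi, Pach, Tardos and
T\'oth \cite{LNPTT}.

\begin{defn}
A set $K$ \emph{containment-separates} two sets $A$ and $B$ if exactly one of
the relations $A\subseteq K$ and $B\subseteq K$ holds. A finite subset of $\R^d$
is in \emph{general position} if every hyperplane contains at most $d$ of its
points. For $1\le k\le d+1$, let $c_k^d(n)$ be the smallest $c$ with the
following property: for every $n$-element set $X\subset\R^d$ in general
position, there are $c$ convex sets such that any two distinct $k$-subsets of
$X$ are containment-separated by one of them.
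\end{defn}

For $k>d+1$, two $k$-subsets may have the same convex hull, and then no such
family exists. For $d\ge2$, $2\le k\le d+1$ and $n>k+1$, it is proved in
\cite[Theorem 6]{LNPTT} that
\begin{equation}\label{eq:old}
 c(k,d)\,\frac{n^{\lfloor(k+1)/2\rfloor}}{(\log n)^{\lfloor(2d-1-k)/2\rfloor}}
 \le c_k^d(n)\le 2\binom n{k-1},
\end{equation}
where $c(k,d)>0$. The same theorem gives $c_2^2(n)=\Theta(n)$ and
$c_3^2(n)=\Theta(n^2)$. The two exponents of $n$ in \eqref{eq:old} differ for
every $k\ge4$, and narrowing this gap is posed there as an open problem. Our
main result shows that the larger exponent is always the right one.

\begin{thm}\label{thm:main}
For every $d\ge2$ and $2\le k\le d+1$, there is a constant $C=C(k,d)$ such that
\[
 n^{k-1}\,2^{-C\sqrt{\log n}}\le c_k^d(n)\le 2\binom n{k-1}
\]
for all sufficiently large $n$. In particular, $c_k^d(n)=n^{k-1-o(1)}$.
\end{thm}

The upper bound is the one in \eqref{eq:old}. Its proof projects the points to
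$\R^{k-1}$ and uses only half-spaces. Thus neither additional dimensions nor
the freedom to use arbitrary convex sets can lower the exponent. When $k$ is as
large as possible, and in one further case, we obtain the exact order of
magnitude.

\begin{thm}\label{thm:exact}
We have $c_{d+1}^d(n)=\Theta(n^d)$ for every $d\ge2$, and
$c_3^3(n)=\Theta(n^2)$.
\end{thm}

Next we consider $k=1$, where the task is simply to separate $X$. Gerbner and
T\'oth \cite{GT13} showed that $c_1^2(n)$ lies between $\Omega(n/\log n)$ and
$O(n\log\log n/\log n)$. We determine it asymptotically.

\begin{thm}\label{thm:plane}
We have $c_1^2(n)=(1+o(1))\,n/\log n$.
\end{thm}

The logarithm in this formula comes from the Erd\H os--Szekeres theorem.

\begin{defn}
A finite set is in \emph{convex position} if none of its points lies in the
convex hull of the others. Let $f_d(n)$ be the largest $t$ such that any
$\lfloor n\rfloor$ points in general position in $\R^d$ include $t$ points in
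convex position.
\end{defn}

We will use the estimates
\begin{equation}\label{eq:ES}
 (1-o(1))\log n\le f_2(n)\le\log n+2
 \qquad\text{and}\qquad
 f_d(n)=O(\log^{d-1}n).
\end{equation}
The lower bound is a theorem of Suk \cite{Suk17}. The planar upper bound comes
from a construction of Erd\H os and Szekeres \cite{ES60}, and the last bound
from one of K\'arolyi and Valtr \cite{KV03}. Our final result says that in
every dimension, separating single points is essentially the same problem as
estimating $f_d$.

\begin{thm}\label{thm:space}
For every $d\ge2$, we have
\[
 \frac{\lfloor n/2\rfloor}{f_d(n)}\le c_1^d(n)\le
 (1+o(1))\,\frac{n}{f_d\bigl(n^{1/(d+3)}\bigr)}.
\]
\end{thm}

The lower bound is the argument of \cite{GT13}, and the new part is the upper
bound. Pohoata and Zakharov \cite{PZ22} proved that $f_d(n)/\log n\to\infty$ for
$d\ge3$, so $c_1^d(n)=o(n/\log n)$ in these dimensions. It also follows that
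$c_1^d(n)=\Theta(n/\log^{d-1}n)$ holds if and only if
$f_d(n)=\Theta(\log^{d-1}n)$. For $d=3$, the latter statement is a conjecture of
F\"uredi; see \cite[Section 3.1]{Mat02}. We do not prove it here.

We prove Theorems~\ref{thm:main} and \ref{thm:exact} in
Section~\ref{sec:tuples}, and Theorems~\ref{thm:plane} and \ref{thm:space} in
Section~\ref{sec:points}. Section~\ref{sec:remark} discusses the subpolynomial
factor that remains in Theorem~\ref{thm:main}.

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:exact}}
\label{sec:tuples}

We first outline the construction. As in \cite{LNPTT}, the point set has an
outer part and a tiny inner part near the origin. The pairs that are hard to
separate have the form $(H\cup\{y\},H\cup\{z\})$, where $H$ consists of $k-1$
outer points, and $y$ and $z$ are neighboring inner points. In \cite{LNPTT},
the set $H$ is a union of antipodal pairs, which leaves only about
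$n^{(k-1)/2}$ choices for it.

We let $H$ be the support of a single positive linear dependence instead. Then
$k-2$ of its points can be chosen freely, so there may be almost $n^{k-2}$ such
sets. The difficulty is to produce this many dependences while no hyperplane
contains many of them. We achieve this by projecting a grid of very high
dimension to $\R^d$. Generic projections of such grids have been used in other
extremal problems of geometry \cite{EFPR93,ESz12}, and the choice of parameters
goes back to Behrend \cite{Beh46}.

Call a nonempty finite set $H\subset\R^d\setminus\{0\}$ \emph{balanced} if
$\sum_{v\in H}\lambda_vv=0$ for some positive numbers $\lambda_v$. A
\emph{linear hyperplane} is a hyperplane through the origin.

\begin{lemma}\label{lem:flat}
Let $V\subset\R^d\setminus\{0\}$ be finite. Every sufficiently small $\eps>0$
has the following property. For each $v\in V$, choose a point $v'$ with
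$|v'-v|\le\eps$, and write $H'=\{v':v\in H\}$ for $H\subseteq V$. If a convex set
$K$ misses a point of norm at most $\eps$, then all balanced sets
$H\subseteq V$ with $H'\subseteq K$ lie in a common linear hyperplane.
\end{lemma}

\begin{proof}
For each balanced $H\subseteq V$, fix a dependence with all $\lambda_v\ge1$, and
let $\Lambda\ge1$ be an upper bound on the sums $\sum_{v\in H}\lambda_v$. By
compactness, there is an $\eta>0$ such that
$\max_{v\in B}|\langle u,v\rangle|\ge\eta$ for every unit vector $u$ and every
basis $B\subseteq V$ of $\R^d$. Let $\eps<\eta/(2\Lambda)$.

Suppose that $y\notin K$ and $|y|\le\eps$. There is a unit vector $u$ with
$\langle u,x\rangle\le\langle u,y\rangle\le\eps$ for all $x\in K$. If $H$ is
balanced and $H'\subseteq K$, then $\langle u,v\rangle\le2\eps$ for all
$v\in H$. Hence
\[
 \lambda_v\langle u,v\rangle
 =-\sum_{w\in H\setminus\{v\}}\lambda_w\langle u,w\rangle\ge-2\Lambda\eps ,
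\]
and so $|\langle u,v\rangle|\le2\Lambda\eps<\eta$ for all $v\in H$. Therefore the
union of these sets $H$ contains no basis of $\R^d$.
\end{proof}

When applying the lemma, we also take $\eps$ so small that the balls of radius
$\eps$ around the origin and the points of $V$ are pairwise disjoint. In all
lower bounds it is enough to construct \emph{at most} $n$ points, since adding
points in general position cannot make the task easier.

The inner part will be the set of twins used in \cite{GT13,LNPTT}.

\begin{lemma}\label{lem:twins}
For every $m$, there are $2m$ points in general position in $\R^d$, divided into
$m$ pairs called \emph{twins}, such that every convex set separates at most
$f_d(m)$ of these pairs.
\end{lemma}

\begin{proof}
Take a set $Q$ of $m$ points in general position with no $f_d(m)+1$ points in
convex position. Replace each $q\in Q$ by two points very close to it, keeping
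general position. Let $Q_K$ be the set of those $q$ whose twins are separated by
a given convex set $K$. If $Q_K$ is not in convex position, then by
Carath\'eodory's theorem some $q\in Q_K$ lies in the interior of a simplex
spanned by $d+1$ other points of $Q_K$. The set $K$ contains a twin of each
vertex of this simplex. If the twins are close enough, it therefore contains
both twins of $q$, a contradiction. Thus $|Q_K|\le f_d(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound and the case $k=2$ follow from \eqref{eq:old}. Let $k\ge3$, let
$n$ be large, and put
\[
 g=\bigl\lceil\sqrt{\log n}\,\bigr\rceil,\qquad
 t=\bigl\lfloor (n/2)^{1/g}/k\bigr\rfloor .
\]
Then
\begin{equation}\label{eq:param}
 t\le2^{\sqrt{\log n}},\qquad (kt)^g\le n/2,\qquad t^g\ge(2k)^{-g}\,n/2 .
\end{equation}
Consider the following subsets of $\R^g$:
\[
 A=\{1,\dots,t\}^g,\qquad W=A\cup\{-(k-2)t,\dots,-1\}^g .
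\]
We have $|W|\le(kt)^g\le n/2$. Choose a linear map $\pi:\R^g\to\R^d$ that is
injective on $W\cup\{0\}$ and sends any $d$ linearly independent vectors of $A$
to linearly independent vectors. These are finitely many conditions, and each
fails only on a proper algebraic set of linear maps, so $\pi$ exists. Let
$V=\pi(W)$.

For every $(k-2)$-element subset $\{a_1,\dots,a_{k-2}\}$ of $A$, form the set
\[
 H=\{\pi(a_1),\dots,\pi(a_{k-2}),-\pi(a_1+\dots+a_{k-2})\}\subseteq V .
\]
It has $k-1$ elements and their sum is zero, so it is balanced. Different
subsets of $A$ give different sets $H$. Denote the family of these sets by
$\HH$, so that $|\HH|=\binom{t^g}{k-2}$.

Let $h$ be a linear hyperplane in $\R^d$. By the choice of $\pi$, the vectors
$a\in A$ with $\pi(a)\in h$ span a subspace of some dimension $j\le d-1$. The
projection to a suitable set of $j$ coordinates is injective on this subspace,
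so it contains at most $t^j$ points of $A$. Consequently,
\begin{equation}\label{eq:few}
 \text{every linear hyperplane contains at most $t^{(d-1)(k-2)}$ members of
 $\HH$.}
\end{equation}

Apply Lemma~\ref{lem:flat} to $V$ to obtain $\eps$. Let $Y$ be the set of
Lemma~\ref{lem:twins} with $m=\lfloor n/4\rfloor$, scaled to fit in the ball of
radius $\eps$ around the origin. Choose the points $v'$ one at a time so that
$X=Y\cup V'$ is in general position. Note that $|X|\le n$.

For each $H\in\HH$ and each pair of twins $\{y,z\}$, consider the pair of
$k$-sets
\[
 \bigl(H'\cup\{y\},\;H'\cup\{z\}\bigr).
\]
There are $m|\HH|$ such pairs. A convex set $K$ that containment-separates one
of them contains $H'$ and exactly one of $y$ and $z$. In particular, $K$ misses
a point of norm at most $\eps$. By Lemma~\ref{lem:flat} and \eqref{eq:few}, it
contains $H'$ for at most $t^{(d-1)(k-2)}$ members $H$ of $\HH$. By
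Lemma~\ref{lem:twins}, it separates at most $f_d(m)$ pairs of twins. Hence
\[
 c_k^d(n)\ge\frac{m\binom{t^g}{k-2}}{t^{(d-1)(k-2)}f_d(m)}
 \ge n^{k-1}\,2^{-O(\sqrt{\log n})},
\]
where the last step uses \eqref{eq:param} and \eqref{eq:ES}.
\end{proof}

For $k=d+1$, both sources of loss can be avoided. The balanced sets now span
hyperplanes, so the inner points can be placed near a line. For the outer points
we use a higher-dimensional version of the cubic $y=x^3$, whose collinear
triples are familiar from the orchard problem.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bounds follow from \eqref{eq:old}, and the case $d=2$ is in
\cite{LNPTT}. Let $d\ge3$, let $n$ be large, and put $t=\lfloor n/9\rfloor$ and
$m=\lfloor n/2\rfloor$. Define
\[
 \gamma(s)=(1,s,\dots,s^{d-2},s^d)\in\R^d,\qquad
 V=\{\pm\gamma(s):s\in\mathbb Z,\ |s|\le t\}.
\]
Then $|V|\le n/2$. Let $S$ range over the $d$-element sets of integers in
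$[-t,t]$ with sum zero. There are at least
$\binom{\lfloor t/d\rfloor}{d-1}=\Omega(n^{d-1})$ of them, since any $d-1$
positive integers not exceeding $t/d$ can be completed to such a set.

The polynomial $\prod_{a\in S}(s-a)$ has no term of degree $d-1$, so it equals
$\langle u_S,\gamma(s)\rangle$ for some nonzero vector $u_S$. Thus the linear
hyperplane $h_S=u_S^\perp$ contains $\gamma(s)$ if and only if $s\in S$. In
particular, the hyperplanes $h_S$ are distinct. Any $d-1$ of the vectors
$\gamma(s)$, $s\in S$, are linearly independent, as their first $d-1$
coordinates form a Vandermonde matrix. So these $d$ vectors span $h_S$ and
satisfy a linear dependence, unique up to scaling, in which all coefficients are
nonzero. Changing the signs of some of them, we obtain a balanced set
$H_S\subseteq V$. It is the vertex set of a $(d-1)$-dimensional simplex in $h_S$
with the origin in its relative interior.

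Let $\eps$ be given by Lemma~\ref{lem:flat}. Choose a vector $w$ that lies in no
$h_S$ and satisfies $m|w|<\eps$, and let $y_j=jw$ for $1\le j\le m$. For every
$S$ and all $i<j$, the point $y_i$ lies in the interior of the $d$-dimensional
simplex with vertex set $H_S\cup\{y_j\}$. This is an open condition. We can
therefore move all points into general position so that it still holds, with
$|v'-v|\le\eps$ and $|y_j'|\le\eps$.

Consider the pairs $(H_S'\cup\{y_j'\},H_S'\cup\{y_{j+1}'\})$ for all $S$ and
$1\le j<m$. Suppose that a convex set $K$ containment-separates one of them.
Then $K$ misses an inner point. Since the sets $H_S$ span distinct hyperplanes,
Lemma~\ref{lem:flat} shows that $K$ contains $H_S'$ for only one $S$. The indices
$j$ with $y_j'\in K$ form an initial interval, so $K$ containment-separates only
one of the pairs. This gives
$c_{d+1}^d(n)\ge(m-1)\cdot\Omega(n^{d-1})=\Omega(n^d)$.

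For $k=d=3$, take $r=\lfloor n/4\rfloor$ vectors $v_1,\dots,v_r$ outside the
plane $x_3=0$, any three of them linearly independent. Let
$V=\{\pm v_1,\dots,\pm v_r\}$, and let $\eps$ be given by Lemma~\ref{lem:flat}.
Put $y_j=\delta\,(j,1/j,0)$ for $1\le j\le m$, where $\delta>0$ is so small that
$|y_j|<\eps$. For $i<j<l$, the point $y_j$ lies in the relative interior of the
triangle $0y_iy_l$. Hence it lies in the interior of the tetrahedron with
vertices $v,-v,y_i,y_l$, for every $v\in V$. Perturb the points as before, and
consider the $r(m-1)$ pairs
\[
 \bigl(H'\cup\{y_j'\},\;H'\cup\{y_{j+1}'\}\bigr),\qquad
 H=\{v_a,-v_a\},\quad 1\le a\le r,\quad 1\le j<m .
\]
Suppose that $K$ containment-separates one of them. By Lemma~\ref{lem:flat}, it
contains at most two of the sets $H'$, and the indices $j$ with $y_j'\in K$ form
an interval. So $K$ containment-separates at most four of the pairs, and
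$c_3^3(n)\ge r(m-1)/4$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:plane} and \ref{thm:space}}
\label{sec:points}

Gerbner and T\'oth \cite{GT13} repeatedly remove a subset in convex position and
separate it by a binary code, which costs a factor of $\log\log n$. We instead
let a single convex set split many different classes of points that are not yet
separated. This reduces the problem to one about segments.

By a \emph{system of $N$ segments} we mean $N$ segments whose $2N$ endpoints are
distinct and in general position. A convex set \emph{cuts} a segment if it
contains exactly one of its endpoints.

\begin{lemma}\label{lem:greedy}
Let $1\le N\le n$ and $t>0$. Suppose that for every system of $N$ segments in
$\R^d$, some convex set cuts at least $t$ of them. Then
$c_1^d(n)\le n/t+3\sqrt{nN}$.
\end{lemma}

\begin{proof}
Let $X$ consist of $n$ points in general position. We build a family of convex
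sets step by step. At each stage, $X$ is partitioned into classes, where two
points are in the same class if no set chosen so far separates them.

Put $L=\lceil\sqrt{n/N}\,\rceil$. Start with at most $n/L$ half-spaces with
parallel boundaries that divide $X$ into classes of size at most $L$. As long as
at least $N$ classes have more than one point, pick a pair from each of $N$ such
classes, and add a convex set that cuts at least $t$ of the corresponding
segments. The number of classes grows by at least $t$, so this step is taken at
most $n/t$ times. At the end, fewer than $NL$ points lie in classes with more
than one point. Add these points as one-element sets. The resulting family
separates $X$, and its size is at most $n/L+n/t+NL\le n/t+3\sqrt{nN}$.
\end{proof}

The next lemma lets us assume that few segments have a common transversal.

\begin{lemma}\label{lem:stab}
Fix $d$ and $q$, and consider a system of $N$ segments in $\R^d$. If every closed
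half-space cuts fewer than $t$ of them, then only $O(N^d(t+d)^q)$ of their
$q$-element subsets can be met by a hyperplane.
\end{lemma}

\begin{proof}
A hyperplane contains at most $d$ endpoints. Each segment that it meets, and
that has no endpoint on it, is cut by both closed half-spaces it bounds. So it
meets fewer than $t+d$ segments. The set of segments met is determined by the
signs of the corresponding affine function at the $2N$ endpoints. The possible
sign vectors correspond to the faces of a central arrangement of $2N$
hyperplanes in $\R^{d+1}$, and there are $O(N^d)$ of these.
\end{proof}

We begin with arbitrary dimension. The proof below uses the same-type principle
of B\'ar\'any and Valtr \cite{BV98}. The alternative between a transversal and
convex position also appears in the work of Bisztriczky and Fejes T\'oth
\cite{BF89} on families of convex sets.

\begin{lemma}\label{lem:space}
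If $N$ is large enough in terms of $d$, then for every system of $N$ segments in
$\R^d$, some convex set cuts at least $f_d(N^{1/(d+2)})$ of them.
\end{lemma}

\begin{proof}
Put $M=\lfloor N^{1/(d+2)}\rfloor$ and $t=f_d(M)$. We may assume that every
closed half-space cuts fewer than $t$ segments. Choose $M$ of the segments
uniformly at random. By Lemma~\ref{lem:stab} and \eqref{eq:ES}, the expected
number of $(d+1)$-tuples of chosen segments that can be met by a hyperplane is
\[
 O\bigl(N^d(t+d)^{d+1}(M/N)^{d+1}\bigr)
 =O\bigl((t+d)^{d+1}N^{-1/(d+2)}\bigr)=o(1).
\]
So there are $M$ segments, no $d+1$ of which are met by a hyperplane.

Pick a point on each of them. These points are in general position, so $t$ of
them are in convex position. Let these $t$ points move continuously along their
segments. They stay in general position, so none of them can enter a simplex
spanned by $d+1$ others. Hence they stay in convex position.

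Among all ways of choosing one endpoint from each of the $t$ segments, take one
whose convex hull $K$ is minimal under inclusion. Let $ab$ be one of the
segments, with $a$ chosen. Since $a$ is a vertex of $K$, the set
$K\setminus\{a\}$ is convex. If $b\in K$, then replacing $a$ by $b$ gives a convex
hull contained in $K\setminus\{a\}$, contradicting minimality. Thus $K$ cuts all
$t$ segments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
The lower bound follows from Lemma~\ref{lem:twins} with $m=\lfloor n/2\rfloor$.
For the upper bound, apply Lemmas~\ref{lem:greedy} and \ref{lem:space} with
$N=\lceil n^{(d+2)/(d+3)}\rceil$. By \eqref{eq:ES}, the term $3\sqrt{nN}$ is
negligible.
\end{proof}

Passing from $N$ to $N^{1/(d+2)}$ segments loses a constant factor in the plane.
To prove Theorem~\ref{thm:plane}, we keep almost all of the exponent and allow a
bounded number of exceptional segments.

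\begin{lemma}\label{lem:plane}
Let $0<\eps<1/3$, and let $N$ be large enough in terms of $\eps$. For every
system of $N$ segments in the plane, some convex set cuts at least
$(1-3\eps)\log N$ of them.
\end{lemma}

\begin{proof}
Put $t=\lceil\log N\rceil$ and $q=\lceil3/\eps\rceil$. We may assume that no
convex set cuts $t$ segments, and that all endpoints have different
$x$-coordinates. We thin out the system in three steps.

First, keep each segment independently with probability $N^{-\eps}$. By
Lemma~\ref{lem:stab}, the expected number of kept $q$-tuples that can be met by a
line is $O(N^2(t+2)^qN^{-3})=o(1)$. With probability tending to $1$, at least
$N^{1-\eps}/2$ segments are kept. We can thus retain this many segments so that
\begin{equation}\label{eq:stab}
 \text{every line meets fewer than $q$ of the segments.}
\end{equation}

Second, apply \eqref{eq:stab} to vertical lines. The projections of the segments
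to the $x$-axis cover each point fewer than $q$ times, so they can be divided
into $q$ families of pairwise disjoint intervals. Retain the segments of the
largest family. Now draw an arrow from one segment to another if the line
spanned by the first meets the second. By \eqref{eq:stab}, all out-degrees are
less than $q$, so the underlying graph is $2q$-colorable. Retain the largest
color class.

List the remaining segments from left to right as $s_1,s_2,\dots$. Let $\ell_i$
be the line spanned by $s_i$, and let $\sigma_i$ be its slope. For $j\ne i$, the
segment $s_j$ is disjoint from $\ell_i$. We can therefore choose points $p_i$ in
the relative interiors of the segments $s_i$, one at a time, so that no three
are collinear. For $i<j$, let $\sigma_{ij}$ be the slope of the line $p_ip_j$. It
differs from $\sigma_i$ and from $\sigma_j$.

For the third step, define two relations on pairs $i<j$:
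\[
 i\prec j\ \text{ if }\ \sigma_i<\sigma_{ij}<\sigma_j,
 \qquad\qquad
 i\prec' j\ \text{ if }\ \sigma_i>\sigma_{ij}>\sigma_j .
\]
Both are transitive, because $\sigma_{il}$ lies between $\sigma_{ij}$ and
$\sigma_{jl}$ whenever $i<j<l$. If $i\prec j$, then $s_j$ lies strictly above
$\ell_i$ and $s_i$ lies strictly above $\ell_j$. So in a $\prec$-chain, the convex
hull of the left endpoints meets each line $\ell_i$ only in the left endpoint of
$s_i$. It therefore cuts every segment of the chain. The same holds for $\prec'$,
with ``below'' in place of ``above''. Thus all chains have fewer than $t$
elements, and each of the two orders can be partitioned into $t$ antichains.
Retain the largest intersection of an antichain of the first partition with one
of the second. At least $N^{1-\eps}/(4q^2t^2)$ segments remain, and any two of
them satisfy
\begin{equation}\label{eq:side}
 \sigma_i<\sigma_{ij}\iff\sigma_j<\sigma_{ij}\qquad(i<j).
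\end{equation}

By Suk's bound in \eqref{eq:ES}, the remaining points $p_i$ include the vertices
of a convex polygon $K$ with at least $(1-2\eps)\log N$ vertices. We show that
$K$ cuts all but at most $q+1$ of the segments through its vertices. For large
$N$, this proves the lemma.

Let $\ell$ be the line through the leftmost and the rightmost vertex of $K$.
Relabel the vertices of the lower boundary of $K$ as $p_1,\dots,p_a$ from left to
right, and let $e_i=\sigma_{i,i+1}$. Then $e_1<\dots<e_{a-1}$. For $1<i<a$, call
$s_i$ \emph{tangent} if $e_{i-1}<\sigma_i<e_i$. If $\sigma_i<e_i$, then
\eqref{eq:side} gives $\sigma_{i+1}<e_i$, and by induction $\sigma_j<e_{j-1}$ for
all $i<j\le a$. Hence at most one of these segments is tangent.

Suppose that $1<i<a$, and that $s_i$ is not tangent and does not meet $\ell$.
Then $s_i$ lies below $\ell$. If $\sigma_i>e_i$, the left endpoint of $s_i$ lies
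strictly below the line $p_{i-1}p_i$, so it is outside $K$. Since the segments
have disjoint projections to the $x$-axis, the right endpoint lies vertically
above a point of the edge $p_ip_{i+1}$. It also lies below $\ell$, so it belongs
to $K$. If $\sigma_i<e_{i-1}$, the same argument applies with left and right
exchanged. In both cases $K$ cuts $s_i$.

The upper boundary is treated in the same way, since \eqref{eq:side} is preserved
by reflection in the $x$-axis. The only possible exceptions are two tangent
segments and the segments that meet $\ell$, which include those through the
leftmost and the rightmost vertex. By \eqref{eq:stab}, there are at most $q+1$
exceptions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Apply Lemmas~\ref{lem:greedy} and \ref{lem:plane} with
$N=\lceil n/\log^4n\rceil$. For every fixed $0<\eps<1/3$, they give
\[
 c_1^2(n)\le\frac{n}{(1-3\eps)\log N}+O\Bigl(\frac n{\log^2n}\Bigr).
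\]
Since $\log N=(1-o(1))\log n$, the upper bound follows.

For the lower bound, we replace twins by longer columns. Put
$L=\lceil\sqrt{\log n}\,\rceil$. By \eqref{eq:ES}, there is a set $P$ of
$\lfloor n/L\rfloor$ points in general position, with distinct $x$-coordinates,
in which at most $\log n+2$ points are in convex position. Replace each $p\in P$
by the \emph{column} of points $p^{i}=p+(0,i\delta)$, $1\le i\le L$. If $\delta>0$
is small enough, the following statements hold for all $p,a,b,c\in P$ and all
points $a^*,b^*,c^*$ in the columns of $a,b,c$.
\begin{enumerate}
\item[(i)] If $p$ lies in the interior of the triangle $abc$, then the whole
column of $p$ lies in the interior of the triangle $a^*b^*c^*$.
\item[(ii)] Suppose that $a$ is to the left and $b$ is to the right of $p$. If
$p$ is below the line $ab$, then $p^j$ lies in the interior of the triangle
$a^*p^ib^*$ for all $j>i$. If $p$ is above this line, the same holds for all
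$j<i$.
\end{enumerate}
These are open conditions, so we can perturb the points into general position
while preserving them.

Let $K$ be a convex set, and let $P_K$ consist of those $p\in P$ whose column has
a point in $K$ and a point outside $K$. By (i), the set $P_K$ is in convex
position. By (ii), if $p\in P_K$ is neither the leftmost nor the rightmost point
of $P_K$, then $K$ meets the column of $p$ in an initial or a final interval. It
then separates only one of the pairs $\{p^i,p^{i+1}\}$ in this column. Altogether
$K$ separates at most $\log n+2L$ such pairs. All $\lfloor n/L\rfloor(L-1)$ of
them have to be separated, so
\[
 c_1^2(n)\ge\frac{\lfloor n/L\rfloor(L-1)}{\log n+2L}
 =(1-o(1))\frac n{\log n}.\qedhere
\]
\end{proof}

\section{A remark: The subpolynomial factor}\label{sec:remark}

Theorem~\ref{thm:main} settles the exponent, but for $4\le k\le d$ it leaves a
factor of $2^{O(\sqrt{\log n})}$ between the bounds. We do not know whether any
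loss is necessary in this range, not even whether $c_4^4(n)=o(n^3)$.

There is an obstacle to removing the factor by our method. For $k=4$, the
balanced sets correspond to collinear triples in a projective space of dimension
$d-1$. Suppose that $m$ points determine at least $\alpha m^2$ collinear triples,
and that every pair lies in a bounded number of them. Barak, Dvir, Wigderson and
Yehudayoff \cite[Theorem 4.8]{BDWY11} proved that then $\Omega(\alpha m)$ of the
points lie in a flat of dimension $O(1/\alpha^2)$. When $d$ is large, such a flat
fits into a hyperplane. This suggests that the loss may be genuine, but it gives
no upper bound on $c_4^d(n)$, because a hard point set need not be a perturbation
of a configuration with exact dependences.

\begin{thebibliography}{99}

\bibitem{AW87} R. Ahlswede and I. Wegener, \emph{Search Problems}, Wiley, 1987.

\bibitem{BDWY11} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, Rank bounds
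for design matrices with applications to combinatorial geometry and locally
correctable codes, \emph{Proc. STOC 2011}; arXiv:1009.4375.

\bibitem{BV98} I. B\'ar\'any and P. Valtr, A positive fraction
Erd\H os--Szekeres theorem, \emph{Discrete Comput. Geom.} 19 (1998), 335--342.

\bibitem{Beh46} F. A. Behrend, On sets of integers which contain no three terms
in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946),
331--332.

\bibitem{BK20} B. A. Berendsohn and L. Kozma, Geometric group testing,
arXiv:2004.14632.

\bibitem{BF89} T. Bisztriczky and G. Fejes T\'oth, A generalization of the
Erd\H os--Szekeres convex $n$-gon theorem, \emph{J. Reine Angew. Math.} 395
(1989), 167--170.

\bibitem{ESz12} G. Elekes and E. Szab\'o, How to find groups? (and how to use
them in Erd\H os geometry?), \emph{Combinatorica} 32 (2012), 537--571.

\bibitem{EFPR93} P. Erd\H os, Z. F\"uredi, J. Pach and I. Z. Ruzsa, The grid
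revisited, \emph{Discrete Math.} 111 (1993), 189--196.

\bibitem{ES60} P. Erd\H os and G. Szekeres, On some extremum problems in
elementary geometry, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}
3--4 (1960/61), 53--62.

\bibitem{GT13} D. Gerbner and G. T\'oth, Separating families of convex sets,
\emph{Comput. Geom.} 46 (2013), 1056--1058; arXiv:1211.2982.

\bibitem{KV03} Gy. K\'arolyi and P. Valtr, Point configurations in $d$-space
without large subsets in convex position, \emph{Discrete Comput. Geom.} 30
(2003), 277--286.

\bibitem{LNPTT} Zs. L\'angi, M. Nasz\'odi, J. Pach, G. Tardos and G. T\'oth,
Separation with restricted families of sets, \emph{J. Combin. Theory Ser. A} 144
(2016), 292--305; arXiv:1508.05504.

\bibitem{Mat02} J. Matou\v sek, \emph{Lectures on Discrete Geometry}, Springer,
2002.

\bibitem{PZ22} C. Pohoata and D. Zakharov, Convex polytopes from fewer points,
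arXiv:2208.04878.

\bibitem{Suk17} A. Suk, On the Erd\H os--Szekeres convex polygon problem,
\emph{J. Amer. Math. Soc.} 30 (2017), 1047--1053.

\end{thebibliography}

\end{document}
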